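\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\DD}{\mathbf D}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\KM}{K^{\mathsf M}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
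\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Invariants of Weyl groups in every codimension]{Cohomological invariants of Weyl groups decompose in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomological invariants of a finite group $G$ are the part of codimension zero in the cycle cohomology of the classifying space $BG$. For every Weyl group, we decompose this cohomology in all codimensions, over every field and for every cycle module. If the coefficients are annihilated by a prime other than the characteristic, then it is free with a basis defined over the prime field. At the prime $2$, the rank in each codimension is given by the cohomology of the centralizers of involutions. These results follow from an integral splitting of the motive of $BG$ into Tate twists of abelian groups.
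\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $M_*$ a cycle module over a field $k$ in the sense of Rost \cite{Ro96}. A cohomological invariant attaches an element of $M_*(K)$ to every $G$-torsor over a finitely generated extension $K$ of $k$, compatibly with field extensions \cite{GMS}. By an observation of Totaro, the invariants form the first term of a sequence of groups
$$
\Inv(G,M_*)=A^0(BG,M_*),\quad A^1(BG,M_*),\quad A^2(BG,M_*),\quad\dots,
$$
the cycle cohomology of the classifying space. The terms of positive codimension contain the Chow ring of $BG$ and the $E_2$-page of its Bloch--Ogus spectral sequence.

For a Weyl group $G$, codimension zero is well understood. Hirsch \cite{Hi20} proved that $\Inv(G,M_*)$ is \emph{completely decomposable}, that is, free over $M_*(k)$ on a basis with values in mod $2$ Milnor $K$-theory. He assumes that $M_*$ is annihilated by $2$ and that the characteristic of $k$ does not divide $|G|$. For mod $2$ Galois cohomology, Serre \cite{Se18} allows every characteristic other than $2$ and indexes a basis by the conjugacy classes of involutions. The classical types were also studied by Ducoat \cite{Du11}. These works rest on the detection of invariants on subgroups generated by commuting reflections \cite{GH19}. This principle does not extend to positive codimension: the second Chow group of $BW(B_2)$ already contains an element of order $4$.

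In this work, we extend Hirsch's theorem to all codimensions and remove both of his hypotheses. We attach to every Weyl group finite abelian groups $H_{i,q}$ that refine its integral homology. For every field and every cycle module, the non-constant part of $A^i(BG,M_n)$ is then
$$
\bigoplus_q\Big(\Hom\big(H_{i,q},M_{n-q}(k)\big)\oplus\Ext\big(H_{i-1,q},M_{n-q}(k)\big)\Big),
$$
where in characteristic $p$ the $p$-primary parts of the $H_{i,q}$ are omitted. If $M_*$ is annihilated by a prime other than the characteristic, then the whole of $A^*(BG,M_*)$ is completely decomposable. At the prime $2$, its rank in codimension $i$ is
$$
\sum_{[g],\ g^2=1}\dim H^i\big(C_G(g),\F_2\big).
$$
For $i=0$, this is Serre's count.

We deduce these statements from a splitting of the integral motive of $BG$. The closest earlier results in this direction concern symmetric groups. Totaro showed that their Chow rings over $\CC$ inject into cohomology as additive direct summands \cite[Thm.~11.1]{To99}, and that their classifying spaces are mixed Tate in the presence of enough roots of unity \cite{To16}. Voevodsky computed the mod $\ell$ motive of $BS_\ell$ for a prime $\ell$ \cite{Vo03}, as well as symmetric powers of mod $\ell$ Tate motives \cite{Vo10}. Our treatment of wreath products is an integral variant of his arguments, in the spirit of Nakaoka's computation in topology \cite{Na61}. It uses the norm functors of Bachmann and Hoyois \cite{BH21} and the resulting extended powers \cite{BEH21}. Most of the work goes into type $D_n$ at the prime $2$, on which the types $E_6$, $E_7$ and $E_8$ depend. The proof needs neither the splitting principle nor a computer. In contrast to \cite{Hi20}, it does not give closed formulas for the basis elements.

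Section \ref{mainSec} states the results and reduces them to a theorem on motives. Section \ref{prepSec} provides the tools. Sections \ref{ABSec}--\ref{ESec} then prove that theorem type by type.

\bigbreak
\begin{center}
{\bf\large Part I: Statements and tools}
\end{center}

\section{Main theorem and strategy of the proof}
\label{mainSec}

\subsection{Invariants in higher codimension}
Let $M_*$ be an arbitrary cycle module over $k$. For a smooth $k$-scheme $X$, we write $A^i(X,M_n)$ for the cohomology of the cycle complex at the term $\bigoplus_{x\in X^{(i)}}M_{n-i}(k(x))$. Given a finite group $G$, let $E_r$ be the open subscheme on which $G$ acts freely in the sum of $r$ copies of the regular representation. Its complement has codimension at least $r$. By homotopy invariance,
$$
A^i(BG,M_n):=A^i(E_r/G,M_n),\qquad r\ge i+2,
$$
does not depend on $r$. The trivial torsor splits off the constants $M_n(k)$ in codimension zero, and we denote the complement by $\wt A^*(BG,M_n)$.

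We recall why $A^0(BG,M_n)=\Inv^n(G,M_*)$, cf.\ \cite[Part I, App.~C]{GMS}. The value of an invariant at the generic point of $E_r/G$ is unramified and determines the invariant \cite[Thms.~3.5 and 3.7]{GH19}. Conversely, let $r\ge2$ and twist $E_r$ by a torsor over a field. The result is the complement of a subset of codimension at least $2$ in an affine space. An unramified class on $E_r/G$ becomes constant there, and this constant is its value at the torsor.

\subsection{The results}
Weyl groups are not assumed to be irreducible. We set $H_{i,q}:=0$ unless $0\le i<q$.

\begin{theorem}
\label{mainThm}
Let $G$ be a Weyl group. Then, there are finite abelian groups $H_{i,q}$, $0\le i<q$, which depend only on $G$, vanish for large $q-i$, and have the following properties.
\begin{itemize}
\item[(i)] $\bigoplus_{i+q=d}H_{i,q}\cong H_d(G,\Z)$ for all $d\ge1$.
\item[(ii)] For every field $k$, of characteristic exponent $p$, and every cycle module $M_*$ over $k$, the group $\wt A^i(BG,M_n)$ is isomorphic to
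$$
\bigoplus_{q\ge1}\Big(\Hom\big(H_{i,q}[\tfrac1p],M_{n-q}(k)\big)\oplus\Ext\big(H_{i-1,q}[\tfrac1p],M_{n-q}(k)\big)\Big),
$$
naturally in $M_*$.
\end{itemize}
\end{theorem}

The next definition extends the one in \cite{Hi20}, which is the case of codimension zero and $\ell=2$.

\begin{definition}
Let $\ell$ be a prime and $k_0$ a field. We call $BG$ \emph{completely decomposable mod $\ell$} over $k_0$, with \emph{basis} $a_j\in A^{i_j}(BG,\KM_{q_j}/\ell)$, $j\in J$, if
$$
\bigoplus_{j:\,i_j=i}M_{n-q_j}(k)\to A^i(BG_k,M_n),\qquad (m_j)_j\mapsto\sum_j a_j\cdot m_j,
$$
is bijective for all $i$ and $n$, all finitely generated extensions $k/k_0$, and all cycle modules $M_*$ over $k$ that are annihilated by $\ell$.
\end{definition}

\begin{theorem}
\label{decThm}
Let $G$ be a Weyl group, $\ell$ a prime and $k_0$ a field of characteristic not $\ell$. Then, $BG$ is completely decomposable mod $\ell$ over $k_0$, with a basis defined over the prime field. The number of basis elements with $i_j+q_j=d$ is $\dim H^d(G,\F_\ell)$. For $\ell=2$, the number of basis elements with $i_j=i$ is
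$$
\sum_{[g]}\dim H^i\big(C_G(g),\F_2\big),
$$
where $[g]$ runs through the conjugacy classes of elements with $g^2=1$.
\end{theorem}

\begin{corollary}
\label{chowCor}
Let $G$ be a Weyl group. Then, $\CH^q(BG)\cong H_{q-1,q}[1/p]$ for all $q\ge1$ over every field of characteristic exponent $p$. Over $\CC$, the cycle map $\CH^q(BG)\to H^{2q}(G,\Z)$ is split injective, and the Bloch--Ogus spectral sequence of $BG$ with coefficients in $\Z/m$ degenerates at $E_2$ for every $m\ge1$.
\end{corollary}

\subsection{Reduction to motives}
Fix a prime $\ell$ and let $\La$ be $\Z_{(\ell)}$ or $\F_\ell$. For a smooth quasi-projective scheme $S$ over $\Z[1/\ell]$, let $\DD(S)$ be the stable $\infty$-category of modules over Spitzweck's motivic cohomology spectrum with coefficients in $\La$ \cite{Sp18}. We write $\La$ for its unit, $h(X)$ for the motive of a smooth $S$-scheme, and $T:=\La(1)[2]$. Tensor signs in front of powers of $T$ are omitted. Complexes are graded cohomologically. We have
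\begin{equation}
\label{vanEq}
\Hom_{\DD(S)}(\La,T^q[d])=0\quad\text{if }q<0,\text{ if }q=0\ne d,\text{ or if }q+d>\dim S,
\end{equation}
and $\End(\La)=\La$ for connected $S$. The motive of $BG$ is
$$
h(BG):=\colim_r h(E_r/G)\in\DD(\Z[1/\ell]).
$$
The trivial torsor gives $h(BG)=\La\oplus\wt h(BG)$.

\begin{theorem}
\label{motThm}
Let $G$ be a Weyl group and $\La=\Z_{(\ell)}$. Then,
$$
h(BG)\cong\bigoplus_{q\ge0}X_qT^q
$$
for complexes $X_q$ of finitely generated free $\La$-modules, all of which lie in degrees $[0,b]$ for one integer $b$.
\end{theorem}

We first derive the other results from this theorem.

\begin{proof}[Proof of Theorem \ref{mainThm}]
By \eqref{vanEq}, the group $\Hom(X_0,\La[d])=\Hom(h(BG),\La[d])$ is $\La$ for $d=0$ and vanishes otherwise. Hence, $X_0\cong\La$. By transfer, $|G|$ annihilates $\wt h(BG)$, so that $X_q$ has finite cohomology for $q\ge1$. For such $q$ and all $i\in\Z$, define $H_{i,q}$ as the sum over all primes $\ell$ of the groups $H^{q-i}(X_q)$. Since $H^0(X_q)$ is torsion-free, $H_{i,q}=0$ for $i\ge q$. As $\La$ is a principal ideal domain,
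\begin{equation}
\label{motEq}
\wt h(BG)\cong\bigoplus_{i,q}(H_{i,q}\otimes\La)(q)[q+i].
\end{equation}
Betti realization over $\CC$ gives (i).

Since $|G|$ annihilates $\wt A^i(BG,M_n)$, we may prove (ii) one prime $\ell$ at a time and assume that $M_*$ is $\Z_{(\ell)}$-linear.

First, let $\ell\ne p$. By the rules (R1c) and (R2d) of \cite{Ro96}, restriction along a finite purely inseparable extension is bijective on $M_*$. Thus, $M_*$ extends by colimits to the perfect closure of $k$, and flat pull-back identifies the cycle complexes. So we may assume that $k$ is perfect. Base change carries \eqref{motEq} to Voevodsky's category $DM(k,\La)$. By D\'eglise's theorem \cite{De11}, $M_*$ corresponds functorially to an object $\mathcal M$ of this category with
$$
\Hom\big(h(X),\mathcal M(n)[n+i]\big)=A^i(X,M_n)
$$
for all smooth $X$ and all $i,n\in\Z$. Taking for $X$ a point shows that
\begin{equation}
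\label{homEq}
\Hom\big(H(q)[q+j],\mathcal M(n)[n+i]\big)=\Ext^{i-j}_\La\big(H,M_{n-q}(k)\big)
\end{equation}
for every $\La$-module $H$. Now, \eqref{motEq} yields (ii). Since $A^i$ vanishes for $i<0$, the choice $M_*=\KM_*/\ell$ also shows that $H_{i,q}=0$ for $i<0$.

Second, let $\ell=p$. By transfer, it suffices to show that $\wt A^*(B\Gamma,M_*)=0$ for a $p$-group $\Gamma$. Embed $\Gamma$ into a group $\mathbb U$ of unitriangular matrices. The scheme $\Gamma\backslash(E_r\times\mathbb U)$ is a tower of affine bundles over $E_r/\Gamma$. It is also the complement of a subset of codimension at least $r$ in a vector bundle over $\Gamma\backslash\mathbb U$. The latter is a homogeneous space of a split unipotent group, hence an affine space \cite{Ros63}. Homotopy invariance concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decThm}]
Reducing Theorem \ref{motThm} mod $\ell$ gives
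$$
h(BG)\cong\bigoplus_{j\in J}\F_\ell(q_j)[q_j+i_j]
$$
over $\Z[1/\ell]$, with finitely many $j$ for each value of $i_j$. As above, we may assume that $k$ is perfect. Then, \eqref{homEq} with $\La=\F_\ell$ identifies $A^i(BG,M_n)$ with $\bigoplus_{i_j=i}M_{n-q_j}(k)$, naturally in $M_*$. Let $a_j$ correspond to $1\in\KM_0/\ell$ in the $j$th summand. It is the image of a motivic cohomology class, namely the $j$th projection, and so it is defined over the prime field. An element $m\in M_r(k)$ gives a morphism of cycle modules $\KM_*/\ell\to M_{*+r}$. By naturality, $a_j\cdot m$ corresponds to $\pm m$ in the $j$th summand. Hence, the $a_j$ form a basis. The first count follows by Betti realization.

The pairs $(i_j,q_j)$ do not depend on the field. For the second count, we may therefore take $k=\R$ and $M_*=H^*(-,\Z/2)$. For large $n$, the number in question is $\dim A^i(BG,M_n)$. For a smooth real variety $X$ and $n>\dim X$, we have $A^i(X,M_n)\cong H^i(X(\R),\F_2)$ by \cite{BO74} and \cite[\S19]{Sc94}. Finally,
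$$
(E_r/G)(\R)=\coprod_{[g],\ g^2=1}\{v\in E_r(\CC):\ \ol v=gv\}\big/C_G(g).
$$
Each set in braces is a real vector space with finitely many subspaces of codimension at least $r$ removed, and $C_G(g)$ acts freely on it. For large $r$, the quotient has the same $i$th cohomology as $C_G(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chowCor}]
For $M_*=\KM_*$ and $i=n=q$, the only term in Theorem \ref{mainThm}(ii) that can be non-zero is $\Ext(H_{q-1,q}[1/p],\Z)$. Over $\CC$, the Betti realization of \eqref{motEq} maps it isomorphically onto a summand of $H^{2q}(G,\Z)=\Ext(H_{2q-1}(G,\Z),\Z)$. Next, take $M_*=H^*(-,\Z/m)$. By Theorem \ref{mainThm} and the universal coefficient theorem, the finite groups $\bigoplus_{i+n=d}A^i(BG,M_n)$ and $H^d(G,\Z/m)$ have the same order. These are the $E_2$-page and the abutment of the spectral sequence.
\end{proof}

The strategy for Theorem \ref{motThm} is as follows. Its conclusion is stable under products, under wreath products with $S_\ell$, and under passage to overgroups of index prime to $\ell$. This leaves only $W(D_n)$ at the prime $2$. There, we keep track of the double cover $BW(D_n)\to BW(B_n)$ by working with motives over $B(\Z/2)$. We split these relative motives first mod $2$, where everything reduces to a computation for $n=4$, and then lift the splitting to $\Z_{(2)}$.

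\section{Preparations for the proof}
\label{prepSec}

\subsection{Equivariant motives}
For a finite \'etale group scheme $G$ over $\Z[1/\ell]$, let $\DD(G)$ be the limit of the categories $\DD(S)$ over all $G$-torsors on all $S$. This is the category of motives over the stack $BG$. Other quotient stacks are treated in the same way. For a representable smooth quasi-projective morphism $j$, the left adjoint $j_\#$ of $j^*$ is computed on each $S$ separately. Thom classes are unique by \eqref{vanEq}, so they glue. Hence, the Thom motive of a representation of rank $n$ is $T^n$.

Let $j_r:E_r/G\to BG$ be the canonical map. Then, $\colim j_{r\#}\La=\La$ by \cite[\S4.2]{MV99}, and hence $A=\colim j_{r\#}j_r^*A$ for every $A\in\DD(G)$. It follows that for every homomorphism $f:G\to H$, the functor $f^*$ has the left adjoint
\begin{equation}
\label{pushEq}
f_\#A=\colim_r\,(Bf\circ j_r)_\#\,j_r^*A.
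\end{equation}
It inherits base change and the projection formula from the representable case. We write $\pi$ for any homomorphism to the trivial group, so that $\pi_\#\La=h(BG)$. Objects of $\DD(1)$ are viewed in $\DD(G)$ by means of $\pi^*$. The pull-back of $A\in\DD(G)$ to $\DD(1)$ is its \emph{underlying motive}.

From now on, $G$ is constant unless stated otherwise. The motive of a finite $G$-set is self-dual. Hence, \eqref{vanEq} shows for finite $G$-sets $O,O'$ that $\Hom(h(O)T^q,h(O')[d])$ vanishes for $q>0$ and for $q=0\ne d$. For $q=d=0$, passing to underlying motives identifies this group with $\Hom_G(\La[O],\La[O'])$. Therefore, the homotopy category $\PP(G)$ of bounded complexes of finitely generated permutation $\La[G]$-modules embeds into $\DD(G)$ as a full tensor subcategory.

If $G'\subseteq G$ has index prime to $\ell$, then $\La[G/G']\to\La$ has a section. Thus, $(f|_{G'})_\#\La\to f_\#\La$ is a split epimorphism for every $f$. We refer to this as the \emph{transfer argument}.

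\subsection{Norms}
Spitzweck's spectrum with coefficients in $\La$ is normed \cite[\S\S12--13]{BH21}. Hence, every finite \'etale map $S'\to S$ has a norm functor $\DD(S')\to\DD(S)$ \cite[\S\S5--7]{BH21}. These functors are symmetric monoidal, commute with base change and sifted colimits, and extend the norms of pointed motivic spaces. They satisfy the distributivity law with respect to the functors $j_\#$.

Pulling back to $G\times(G\wr S_{n-1})$ along the first projection and taking the norm to $G\wr S_n$, we obtain a symmetric monoidal functor
$$
N_n:\DD(G)\to\DD(G\wr S_n).
$$
It refines the $n$th external tensor power and takes the motive of a pointed $G$-space to that of its $n$th smash power. In particular, $N_nT=T^n$. Distributivity gives
\begin{align}
N_n\Big(\bigoplus_jA_j\Big)&\cong\bigoplus_{\sum n_j=n}\operatorname{Ind}_{\prod_jG\wr S_{n_j}}^{G\wr S_n}\big(\boxtimes_jN_{n_j}A_j\big),\label{sumEq}\\
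N_n(f_\#A)&\cong(f\wr S_n)_\#N_nA.\label{distEq}
\end{align}
Here, \eqref{distEq} holds for the objects $j_{r\#}j_r^*A$ by distributivity for $j_r$ and $Bf\circ j_r$, and passes to the colimit \eqref{pushEq}.

\begin{lemma}
\label{normLem}
Let $X\in\PP(G)$ lie in degrees $[0,b]$, and let $X^\bullet$ be the cosimplicial module attached to it by the Dold--Kan correspondence. Then, $N_nX$ is the normalized complex of $(X^\bullet)^{\otimes n}$. It belongs to $\PP(G\wr S_n)$ and lies in degrees $[0,nb]$.
\end{lemma}

\begin{proof}
On permutation modules, $N_n$ is the tensor power. This is clear for objects, and for morphisms it can be checked on underlying motives. The dual of $X$ is the realization of the simplicial module $Y_\bullet$ dual to $X^\bullet$, so its norm is the realization of $Y_\bullet^{\otimes n}$. The degeneracies preserve the permutation bases. Hence, the normalized complex consists of permutation modules, and it vanishes beyond degree $nb$. Being monoidal, $N_n$ commutes with duals.
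\end{proof}

\subsection{Split objects and slices}
An object of $\DD(G)$ is \emph{split} if it is isomorphic to $\bigoplus_{q\ge0}X_qT^q$, where the $X_q\in\PP(G)$ lie in a bounded range of degrees that is independent of $q$. Such a sum is also a product, as one checks on each $S$ by means of \eqref{vanEq}. Let $\TT(G)$ be the thick subcategory generated by the split objects.

Put $C:=\{\pm1\}$. In this subsection, $G$ is trivial, or $G=C$ and $\ell=2$. Then, the transitive permutation modules have local endomorphism rings, so that every complex in $\PP(G)$ has a minimal representative. In particular, a retract of a complex in degrees $[a,b]$ can be represented in degrees $[a,b]$. So can a complex over $\Z_{(\ell)}$ whose reduction mod $\ell$ has such a representative.

\begin{lemma}
\label{sliceLem}
There are exact \emph{slice} functors $s_q:\TT(G)\to\PP(G)$ with $s_q(\bigoplus_jX_jT^j)=X_q$. They commute with reduction mod $\ell$ and with passage to underlying motives. Moreover, the following hold in $\TT(G)$.
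\begin{itemize}
\item[(i)] The slices of an object lie in a common bounded range of degrees.
\item[(ii)] A morphism that is an isomorphism on all slices is an isomorphism.
\item[(iii)] Let $B$ be split. If $B\to A$ is a split epimorphism on all slices, or if $A\to B$ is a split monomorphism on all slices, then this morphism splits and $A$ is a split object.
\end{itemize}
\end{lemma}

\begin{proof}
There are no non-zero morphisms from $\TT(G)T$ to $\PP(G)$, and these two thick subcategories generate $\TT(G)$. Hence, every $A$ sits in a functorial triangle $A_{\ge1}\to A\to s_0A$ with $A_{\ge1}\in\TT(G)T$ and $s_0A\in\PP(G)$. Iterating gives triangles $A_{\ge q+1}\to A_{\ge q}\to(s_qA)T^q$. Their uniqueness yields the asserted compatibilities.

Property (i) and the identity $\lim_qA_{\ge q}=0$ hold for split objects, the latter because the defining sum is a product. Thus, they hold on $\TT(G)$, and (ii) follows. In (iii), sections on the slices define a map $\bigoplus_q(s_qA)T^q\to B$. Its composite with $B\to A$ is an isomorphism by (ii). The second case is dual.
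\end{proof}

\subsection{Good objects}
Let $G$ be any finite group, and let $X\in\PP(G)$ be a complex in whose permutation bases all non-trivial orbits have cardinality divisible by $\ell$. The complex $\ol X:=X_G\otimes\F_\ell$ of termwise coinvariants has the orbits as a basis. For a non-trivial orbit $O$, every equivariant map $\La\to\La[O]$ is divisible by $\ell$ on coinvariants. Hence, the fixed points span a subcomplex
$$
\Psi X\subseteq\ol X,
$$
which is compatible with chain maps and homotopies. It is a form of the Brauer quotient. We call $X$ \emph{admissible} if $H^*(\Psi X)\to H^*(\ol X)$ is injective. Equivalently, $H^*(\ol X)\to H^*(\ol X/\Psi X)$ is surjective.

\begin{definition}
Let $G$ be trivial, or let $G=C$ and $\ell=2$. An object of $\DD(G)$ is \emph{good} if it is split and its slices are admissible complexes in degrees $\ge0$.
\end{definition}

For the trivial group, admissibility is automatic. So Theorem \ref{motThm} says that $h(BG)$ is good. By Lemma \ref{sliceLem}, retracts of good objects are good. So are tensor products of good objects with good objects of $\DD(1)$.

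\begin{example}
\label{muEx}
Let $P$ be the complex $\La\xrightarrow{\ell}\La$ in degrees $0,1$. The space $B\mu_\ell$ is the complement of the zero section in $\mathcal O(-\ell)$ over $\mathbb P^\infty$. By the Gysin triangle, its motive is the fibre of $\ell c_1:h(\mathbb P^\infty)\to h(\mathbb P^\infty)T$, cf.\ \cite[\S6]{Vo03}. Therefore,
$$
h(B\mu_\ell)\cong\La\oplus\bigoplus_{q\ge1}PT^q
$$
is good. Viewing a $\mu_\ell$-torsor as a cover of degree $\ell$ defines a finite \'etale map $B\mu_\ell\to BS_\ell$ of degree $(\ell-1)!$. By transfer, $h(BS_\ell)$ is a retract of $h(B\mu_\ell)$, and hence good.
\end{example}

\begin{lemma}
\label{frobLem}
Let $X\in\PP(1)$ lie in degrees $\ge0$. Then, $N_\ell X\in\PP(S_\ell)$ is admissible, and its non-trivial orbits have stabilizers of order prime to $\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{normLem}, the stabilizers are Young subgroups, which gives the second claim. Moreover, $\Psi N_\ell X\subseteq\ol{N_\ell X}$ is the normalization of the cosimplicial map
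$$
\ol X{}^\bullet\to\Sym^\ell(\ol X{}^\bullet),\qquad v\mapsto v^\ell.
$$
Levelwise functors preserve cosimplicial homotopies. Thus, we may replace $\ol X$ by its cohomology. Then, $\ol X{}^\bullet$ consists of the $\F_\ell$-valued functions on a simplicial wedge of spheres that vanish at the base point. Multiplication of functions is a retraction, since $v^\ell=v$ for such a function.
\end{proof}

\subsection{A technical lemma}
We consider a homomorphism $f:G\to H$ with kernel $K$ and a $G$-set $O$ in the following two situations.
\begin{itemize}
\item[(I)] $f=\pi:S_\ell\to1$ and $O=\{1,\dots,\ell\}$.
\item[(II)] $\ell=2$, the map $f:C\times C\to C$ is the multiplication, and $G$ acts on $O=C$ through its first factor.
\end{itemize}
Let $\Sigma$ be the complex $\La[O]\to\La$ in degrees $-1,0$, given by the augmentation. An orbit is \emph{small} if its stabilizers meet $K$ in groups of order prime to $\ell$. For $X\in\PP(G)$, adjunction provides a natural map $f_\#X\to X_K$. The first assertion below is an easy case of a theorem of Bouc \cite{Bo98}.

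\begin{lemma}
\label{techLem}
Let $X\in\PP(G)$ be a complex whose non-trivial orbits are small.
\begin{itemize}
\item[(i)] If $\Psi X$ is acyclic, then $X$ is isomorphic to a complex with only small orbits, and $f_\#X\to X_K$ is an isomorphism.
\item[(ii)] If $X$ is admissible, then there are a graded free $\La$-module $F$ of finite rank and a map $\phi:X\to F\otimes\Sigma$ such that $\Psi\phi$ is a quasi-isomorphism.
\item[(iii)] Every map $\phi:X\to F\otimes\Sigma$ for which $\Psi\phi$ is a quasi-isomorphism induces an isomorphism
$$
f_\#X\cong X_K\oplus f_\#(F\otimes\Sigma)=X_K\oplus\big(F\otimes\wt h(BK)\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) If a component $\La\to\La$ of the differential between two fixed points is a unit, then Gaussian elimination removes these two summands. When no such component is left, $\Psi X$ is acyclic with zero differential, so that no fixed point remains. For a small orbit $G/G'$, the map $f_\#\La[G/G']\to\La[G/G']_K$ is an isomorphism. In (I), this holds since $h(BG')=\La$ by the transfer argument. In (II), it holds since $f$ is injective on $G'$.

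(ii) By admissibility, every linear form on $H^m(\Psi X)$ extends to $H^m(\ol X)$. So it is induced by an invariant map $g:X^m\to\La$ with $gd=\ell g'$ and $g'd=0$ for some invariant map $g':X^{m-1}\to\La$. For $\La=\F_\ell$, we take $g'=0$. Up to sign, $g$ and $(\sum_{o\in O}o)\cdot g'$ form a chain map $X\to\Sigma[-m]$. As $\Psi\Sigma=\F_\ell$, we obtain $\phi$ by letting the linear form run through a basis.

(iii) We have $\Sigma_K\cong0$. Moreover, $f_\#\Sigma$ is the cone of $\La\to h(BK)$, because $f$ is the projection from $K\times H$. Apply (i) to the cone of $\phi$. It shows that the square formed by $f_\#X$, $X_K$, $f_\#(F\otimes\Sigma)$ and $F\otimes\Sigma_K\cong0$ is cartesian.
\end{proof}

\bigbreak
\begin{center}
{\bf\large Part II: The motives of the irreducible Weyl groups}
\end{center}

\medskip
Since $h(B(G\times G'))=h(BG)\otimes h(BG')$, it suffices to prove Theorem \ref{motThm} for irreducible Weyl groups. By the transfer argument, we may always replace a group by a subgroup of index prime to $\ell$.

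\section{Weyl groups of type $A_n$ and $B_n/C_n$}
\label{ABSec}

\begin{proposition}
\label{wreathProp}
If $h(BG)$ is good, then so is $h(B(G\wr S_\ell))$.
\end{proposition}

\begin{proof}
Write $h(BG)=\bigoplus_qX_qT^q$ with all $X_q$ in degrees $[0,b]$. By \eqref{distEq}, the motive in question is $\pi_\#N_\ell h(BG)$. By \eqref{sumEq} and Lemma \ref{normLem}, $N_\ell h(BG)$ is a sum of twisted complexes in degrees $[0,\ell b]$, finitely many for each power of $T$. These complexes are the $N_\ell X_q$, together with complexes induced from proper Young subgroups of $S_\ell$. The latter have only small orbits. By Lemma \ref{frobLem}, we may apply Lemma \ref{techLem}(ii) and (iii) in situation (I) to all of them. The graded modules $F$ that occur lie in degrees $[0,\ell b]$, and $\wt h(BS_\ell)$ is good by Example \ref{muEx}.
\end{proof}

\begin{corollary}
\label{ABCor}
Theorem \ref{motThm} holds for the types $A_n$ and $B_n/C_n$. If $\ell$ is odd, then it also holds for the type $D_n$.
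\end{corollary}

\begin{proof}
Every symmetric group has a subgroup of index prime to $\ell$ that is a product of iterated wreath products of $S_\ell$. For odd $\ell$, the index of $S_n$ in $W(B_n)$ and in $W(D_n)$ is prime to $\ell$. For $\ell=2$, the groups $W(B_n)$ and $S_{2n}$ have isomorphic Sylow subgroups.
\end{proof}

\begin{example}
For $G=W(B_2)=C\wr S_2$, the proof gives complexes in degrees $[0,2]$. Hence, $H_{i,q}=0$ unless $q-i\in\{1,2\}$. Now, Theorem \ref{mainThm}(i) and the homology of the dihedral group yield
$$
H_{q-2,q}=(\Z/2)^{q-1},\qquad
H_{q-1,q}=\begin{cases}(\Z/2)^{q+1}&\text{for odd }q,\\ (\Z/2)^q\oplus\Z/4&\text{for even }q.\end{cases}
$$
So a mod $2$ basis has $4(i+1)$ elements of codimension $i$. This agrees with Theorem \ref{decThm}: there are four classes with $g^2=1$, and each centralizer has an $i$th cohomology group of dimension $i+1$.
\end{example}

\section{Weyl groups of type $D_n$}
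\label{DSec}

Throughout this section, $\ell=2$. Let $W_n:=W(B_n)=C\wr S_n$, and let $\e:W_n\to C$ be the product of the signs. Its kernel is $W(D_n)$. For a subgroup $H\subseteq W_n$, put
$$
R(H):=(\e|_H)_\#\La\in\DD(C),\qquad R_n:=R(W_n).
$$
Conjugate subgroups of $W_n$ give objects that are isomorphic over $R_n$. The underlying motive of $R_n$ is $h(BW(D_n))$. Thus, type $D_n$ follows from the next result.

\begin{proposition}
\label{DProp}
For $\La=\F_2$ and for $\La=\Z_{(2)}$, the object $R_n$ is good for all $n\ge1$.
\end{proposition}

The proof is by induction on $n$. If $n$ is not a power of $2$, then some $W_a\times W_b$ with $a+b=n$ and $a,b\ge1$ has odd index in $W_n$. If $n=2m$ is a power of $2$, then $W_m\wr S_2$ has odd index.

\subsection{Products and squares}
The group $W_2$ contains the two four-groups $U:=C\times C$ and $V:=W(D_2)$. They meet in the centre $Z$. The group $V$ is generated by the transposition $s$ and by $-s$, and conjugation by $\operatorname{diag}(1,-1)$ exchanges these two elements. Hence, $W_2$ is a wreath product $C\wr S_2$ in two ways, with base $U$ or with base $V$. We obtain two norms $N_U,N_V:\DD(C)\to\DD(W_2)$. We also write $N:=N_2:\DD(1)\to\DD(C)$. In the second presentation, $\e$ is the projection onto $S_2$. So \eqref{distEq} gives
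\begin{equation}
\label{NVEq}
\e_\#N_V=N\pi_\#,\qquad\text{and in particular}\qquad R_2=Nh(BC).
\end{equation}

For $A,B\in\DD(C)$, define
$$
A*B:=(\e|_U)_\#(A\boxtimes B),\qquad QA:=\e_\#N_UA.
$$
By \eqref{sumEq} and \eqref{distEq}, we have $R(H\times H')=R(H)*R(H')$ and $R(H\wr S_2)=QR(H)$, as well as
\begin{equation}
\label{QEq}
Q\Big(\bigoplus_jA_j\Big)=\bigoplus_jQA_j\oplus\bigoplus_{j<j'}A_j*A_{j'},\qquad Q(AT)=(QA)T^2.
\end{equation}

Put $\delta:=\La[C]$ and $\delta_U:=\La[W_2/U]$. For $B\in\DD(W_2)$, the augmentation of $\delta_U$ induces a map $\iota:\e_\#(\delta_U\otimes B)\to\e_\#B$. The sum of the two cosets induces a transfer $\tau$ in the opposite direction. Exchanging the cosets induces an automorphism $\theta$ of $\e_\#(\delta_U\otimes B)$. These maps are natural in $B$ and satisfy
\begin{equation}
\label{itEq}
\iota\tau=2,\qquad\tau\iota=1+\theta,\qquad\iota\theta=\iota,\qquad\theta\tau=\tau.
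\end{equation}
For $B=N_UA$, we obtain $\iota:A*A\to QA$ and $\tau:QA\to A*A$. The inclusions of the mixed terms in \eqref{QEq} factor through $\iota$.

\begin{lemma}
\label{prodLem}
\leavevmode
\begin{itemize}
\item[(i)] If $A$ and $B$ are good, then so is $A*B$.
\item[(ii)] The objects $R_1$, $R_2$ and $R(V\wr S_2\wr\dots\wr S_2)$ are good.
\item[(iii)] If $B\in\DD(W_2)$ is split and none of its orbits has a cyclic stabilizer of order $4$, then $\e_\#B\in\TT(C)$. In particular, $QA\in\TT(C)$ for good $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X,X'\in\PP(C)$ be admissible and in degrees $\ge0$. By the K\"unneth formula, $X\boxtimes X'$ is admissible. Its non-trivial orbits are small in situation (II). Hence, Lemma \ref{techLem} gives
$$
X*X'\cong Y\oplus\big(F\otimes\wt h(BC)\big),\qquad Y:=(X\boxtimes X')_Z.
$$
The second summand is good. The $Z$-orbit of a pair of basis elements is fixed by $U/Z$ if and only if one of the two is fixed by $C$. So $\ol Y\to\ol Y/\Psi Y$ is the tensor product of the corresponding maps for $X$ and $X'$, and $Y$ is admissible. Now, sum over the slices of $A$ and $B$.

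(ii) We have $R_1=\La$. For $R_2$, use \eqref{NVEq}, \eqref{sumEq} and Lemma \ref{frobLem}. If $H\subseteq\ker\e$, then $R(H)=\delta\otimes h(BH)$, and Proposition \ref{wreathProp} applies.

(iii) Let $H\subseteq W_2$ be a subgroup that is not cyclic of order $4$. Then, $R(H)$ is one of the good objects $R_1$, $R_1*R_1$, $R_2$, or $\delta\otimes h(BH)$ with $H\subseteq V$. Filtering $B$ by the degrees of its complexes thus exhibits $\e_\#B$ as a finite extension of split objects. For good $A$, the object $N_UA$ satisfies the hypothesis by \eqref{sumEq} and Lemma \ref{normLem}.
\end{proof}

From now on, $\Sigma\in\PP(C)$ is the complex $\delta\to\La$ in degrees $-1,0$, and $\Sigma_U\in\PP(W_2)$ is the complex $\delta_U\to\La$. These are the reduced chain complexes of the representation spheres of two sign characters. Therefore,
$$
N(\La[1])=\Sigma[1],\qquad N_U(\La[1])=\Sigma_U[1].
$$
In particular, $\Sigma$ and $\Sigma_U$ are invertible. We write $a$ for the inclusion $\La\to\Sigma$ and for its tensor products with powers of $\Sigma$. In either presentation of $W_2$, the square of the sign representation is the reflection plane. Hence,
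\begin{equation}
\label{thetaEq}
N_U\Sigma=N_V\Sigma=:\Theta,\qquad N_U(a)=N_V(a),
\end{equation}
where $\Theta$ is the reduced chain complex of the one-point compactification of that plane.

\subsection{Coefficients in $\F_2$}
\label{modSec}
Let $\La=\F_2$ and $L:=\La[-1]$. A \emph{class of weight $q$} on $BH$ is a morphism $\La\to T^q[d]$ in $\DD(H)$. For $H\subseteq W_n$, this is the same as a morphism $R(H)\to T^q[d]$ in $\DD(C)$.

On $BC$, let $x:\La\to LT$ be the class of the universal double cover, and let $y:\La\to T$ be the first Chern class of the sign representation. Then, $y$ is the Bockstein of $x$. By the Gysin triangle of Example \ref{muEx}, the classes $y^i$ and $xy^i$ are the components of an isomorphism
\begin{equation}
\label{BCEq}
h(BC)\cong\bigoplus_{i\ge0}(\La\oplus LT)T^i.
\end{equation}
The object $\Sigma^{-1}$ is the complex $\La\to\delta$ in degrees $0,1$. Besides $a:\Sigma^{-1}\to\La$, there is a map $u:\Sigma^{-1}\to L$ given by the augmentation of $\delta$.

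\begin{lemma}
\label{alphaLem}
There is exactly one non-zero morphism $\alpha:\La\to\Sigma^{-1}T$ in $\DD(C)$. It has the following properties.
\begin{itemize}
\item[(i)] $a\alpha=y$, and $x':=u\alpha$ differs from $x$ by a constant class.
\item[(ii)] $N_U(\alpha)=N_V(\alpha)$.
\item[(iii)] $Q(\alpha):R_2\to Q(\Sigma^{-1}T)$ is a split epimorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\pi_\#\Sigma=\wt h(BC)$, composition with $a$ identifies $\Hom(\La,\Sigma^{-1}T[d])$ with $\Hom(\wt h(BC),T[d])$. By \eqref{BCEq}, the only non-zero elements of these groups are $x$ and $y$. Define $\xi$ and $\alpha$ by $a\xi=x$ and $a\alpha=y$.

(i) As $\Sigma$ lifts to $\Z_{(2)}$, the Bockstein $\beta$ acts as a derivation on the morphisms at hand. From the complex $\La\to\delta$, we read off $\beta a=0$ and $\beta u=a$. Hence, $\beta\xi=\alpha$ and $\beta(u\xi)=x+u\alpha$. The class $u\xi:\La\to T[-2]$ is constant by \eqref{BCEq}.

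(ii) By \eqref{thetaEq} and \eqref{NVEq}, both maps lie in
$$
\Hom_{\DD(W_2)}(\Theta,T^2)=\Hom_{\DD(C)}\big(N\wt h(BC),T^2\big).
$$
The lowest slice of $N\wt h(BC)$ is the second one, and it equals $\La\oplus\delta[-1]\oplus\Sigma^{-1}[-1]$. The last two summands lie in positive degrees, so that the displayed group is $\F_2$. Both maps are non-zero. Indeed, composing with the norm of $a$ and restricting to $U$, respectively to $V$, gives $y\boxtimes y$.

(iii) By (ii) and \eqref{NVEq}, we have $Q(\alpha)=N(\pi_\#\alpha)$. So it suffices to split $\pi_\#\alpha$. After applying $\pi_\#$, the triangle $\delta[-1]\to\Sigma^{-1}\to\La$ is split by $u$. Thus, $u$ and $a$ identify $\pi_\#\Sigma^{-1}$ with $L\oplus h(BC)$. By (i), the components of $\pi_\#\alpha$ are then $x'$, $y^{i+1}$ and $xy^{i+1}$, $i\ge0$. Together with the class $1$, they form an isomorphism by \eqref{BCEq}.
\end{proof}

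In particular, $c:=N_U(y)=N_V(y)$ is a class of weight $2$ on $BW_2$. We denote pull-backs along the two projections $U\to C$ by subscripts. Then, $c$ restricts to $y_1y_2$ on $BU$, and $y_2=y_1+\e^*y$.

The first projection and $\e$ identify $U$ with $C\times C$. Hence, $R(U)$ is the pull-back of $h(BC)$ to $\DD(C)$, with components $y_1^i$ and $x_1y_1^i$. If a class is a multiple of a class $\e^*\lambda$ of positive weight, then it vanishes on all slices, since $\lambda$ does. By Lemma \ref{sliceLem}(ii), the classes
\begin{equation}
\label{basisEq}
c^i,\qquad x_1c^i,\qquad y_1c^i,\qquad x_1'y_2c^i\qquad(i\ge0)
\end{equation}
are therefore also the components of an isomorphism from $R(U)$ onto a sum of shifted powers of $T$.

Put $L':=L\otimes\Sigma^{-1}T$, so that $N(LT)=L'T$. We also write $\alpha$ for the induced map $L\to L'$.

\begin{lemma}
\label{keyLem}
The map $(\iota,Q\alpha):(L'*L')\oplus QL\to QL'$ is a split epimorphism on all slices.
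\end{lemma}

\begin{proof}
We have $N_UL=\Sigma_U^{-1}[-1]$. Tensor the triangle $\delta_U[-1]\to\Sigma_U^{-1}\to\La\to\delta_U$ with $N_U(\alpha):\La\to\Theta^{-1}T^2$, and apply $s_q\e_\#$. This gives a morphism of triangles
$$
\begin{CD}
J[-1]@>\iota>>A@>\rho>>B@>\tau>>J\\
@VVV @VVv_AV @VVv_BV @VVv_JV\\
J'[-1]@>\iota'>>A'@>\rho'>>B'@>\tau'>>J'
\end{CD}
$$
with $B=s_qR_2$ and $J=s_qR(U)$. Up to a shift, the map to be split is $(\iota',v_A)$.

We claim that $\tau=gv_J\tau$ for some $g:J'\to J$. The components of $\tau:R_2\to R(U)$ with respect to \eqref{basisEq} are the classes $\tr(\omega)c^i$. Here, $\omega$ runs through $1$, $x_1$, $y_1$, $x_1'y_2$, and $\tr$ is the transfer from $U$ to $W_2$. We have $\tr(1)=0$. For $\omega\in\{x_1,y_1\}$, the restriction of $\tr(\omega)$ to $V$ is the transfer of $\omega|_Z$ from $Z$ to $V$. It vanishes because $\omega|_Z$ extends to $V$. Now, $s_0R_2=\La$ and $s_1R_2=\delta\oplus\delta[-1]$, and a map out of $\delta$ is determined on underlying motives. So a class of weight one that vanishes on $V$ has the form $\e^*\lambda$. Thus, only the components $x_1'y_2c^i$ of $\tau$ can be non-zero on slices. Since
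$$
x_1'y_2c^i=c^i\cdot(u\boxtimes a)\circ(\alpha\boxtimes\alpha),
$$
these classes factor through $\alpha*\alpha$, whose slice is $v_J$. We define $g$ by these factorizations, with all other components zero. This proves the claim.

By Lemma \ref{alphaLem}(iii), the map $v_B$ has a section $\sigma$. Then,
$$
\tau\sigma\rho'=gv_J\tau\sigma\rho'=g\tau'v_B\sigma\rho'=g\tau'\rho'=0.
$$
Hence, $\sigma\rho'=\rho w$ for some $w:A'\to A$. It follows that $\rho'v_Aw=\rho'$. So $1-v_Aw$ factors through $\iota'$, as required.
\end{proof}

\begin{lemma}
\label{fourLem}
The map $R(W_2\times W_2)\oplus R(V\wr S_2)\to R_4$ is a split epimorphism.
\end{lemma}

\begin{proof}
By \eqref{NVEq}, \eqref{sumEq} and \eqref{BCEq},
\begin{equation}
\label{R2Eq}
R_2=(\delta\otimes I)\oplus\bigoplus_{i\ge0}(\La\oplus L'T)T^{2i}
\end{equation}
for a good object $I\in\DD(1)$. The projections to $T^{2i}$ and $L'T^{2i+1}$ are $c^i$ and $N_V(x)c^i$.

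We first expand the restriction of $N_V(x)$ to $U$ in terms of \eqref{basisEq}. Since $\Hom(\La,\Sigma^{-1}[d])=\Hom(\Sigma_C,\La[d])=0$ for all $d$, no class of weight $\ge2$ occurs. So
$$
N_V(x)|_U=\lambda_0+\lambda_1x_1+\lambda_2y_1
$$
with $\lambda_1\in\Hom(LT,L'T)=\{0,\alpha\}$. In the presentation of $W_2$ with base $V$, the subgroup $U$ is the diagonal $C\times S_2\subseteq C\wr S_2$. Pull back along the Kummer map $\Gm\to BC$ on its first factor. This kills $y_1$ and turns $x_1$ into the identification of the reduced motive of $\Gm$ with $LT$. Hence, $\lambda_0=0$, and $\lambda_1$ is induced by the diagonal $\Gm\to\Gm\wedge\Gm$. Smashing with the diagonal of $S^1$ gives the diagonal $\A^1/(\A^1-0)\to\A^2/(\A^2-0)$. The latter induces the Euler class $y\ne0$ of its normal bundle. Therefore, $\lambda_1=\alpha$.

Now, consider the good object
$$
R_2':=(\delta\otimes I)\oplus\bigoplus_{i\ge0}(\La\oplus LT)T^{2i}
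$$
and the diagonal map $\gamma:R_2'\to R_2$ formed by identities and twists of $\alpha$. We claim that $\gamma$ factors through $R(U)\oplus R(V)$. The summand $\delta\otimes I$ of $R_2$ lifts to $R(V)=\delta\otimes R_2$. We identify the rest of $R_2'$ with the summands of $R(U)$ that belong to the classes $c^i$ and $x_1c^i$. By the above expansion, the resulting map to $R_2$ agrees with $\gamma$ up to a map into $\delta\otimes I$, which again lifts to $R(V)$. This proves the claim.

By \eqref{QEq} and Lemma \ref{keyLem}, the map
$$
(\iota,Q\gamma):(R_2*R_2)\oplus QR_2'\to QR_2=R(W_2\wr S_2)
$$
is a split epimorphism on all slices. So is its composite with $R(W_2\wr S_2)\to R_4$, by the transfer argument. By the claim, $Q\gamma$ factors through
$$
Q\big(R(U)\oplus R(V)\big)=R(U\wr S_2)\oplus R(U\times V)\oplus R(V\wr S_2).
$$
The group $U\times V$ lies in $W_2\times W_2$. The group $U\wr S_2$ preserves the sets of coordinates $\{1,3\}$ and $\{2,4\}$, so it is conjugate in $W_4$ to a subgroup of $W_2\times W_2$. Hence, the map in the lemma is a split epimorphism on all slices. Its source is good by Lemma \ref{prodLem}, and Lemma \ref{sliceLem}(iii) concludes the proof.
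\end{proof}

Larger $n$ are reduced to $n=4$ by the inclusion of groups that underlies the Cartan formula.

\begin{proof}[Proof of Proposition \ref{DProp} for $\La=\F_2$]
Call a subgroup of $W_n$ \emph{standard} if it has the form $H_1\times\dots\times H_r\subseteq W_{n_1}\times\dots\times W_{n_r}$ with $\sum n_i=n$, where each $H_i$ is $W_1$, $W_2$ or $V\wr S_2\wr\dots\wr S_2$. For standard $H$, the object $R(H)$ is good by Lemma \ref{prodLem}. Let
$$
\mu_n:\bigoplus_{H\text{ standard}}R(H)\to R_n
$$
be the natural map, and call $H'\subseteq W_n$ \emph{covered} if $R(H')\to R_n$ factors through $\mu_n$. This property passes to subgroups, conjugates, products, and overgroups of odd index. It suffices to show that every $W_n$ is covered, for then $R_n$ is a retract of a good object.

The groups $W_1$ and $W_2$ are standard, and $W_4$ is covered by Lemma \ref{fourLem}. By induction, it remains to show that $W_m\wr S_2$ is covered whenever $W_m$ is. In that case, $\mu_m$ and hence $Q(\mu_m)$ are split epimorphisms. By \eqref{QEq}, the source of $Q(\mu_m)$ is a sum of objects $R(H\times H')$ and $R(H\wr S_2)$ with standard $H$ and $H'$. The group $H\times H'$ is standard. If $H=\prod_iH_i$, then $H\wr S_2$ is conjugate to a subgroup of $\prod_i(H_i\wr S_2)$. Each factor $H_i\wr S_2$ is either standard or a subgroup of $W_4$. So $H\wr S_2$ is covered.
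\end{proof}

\subsection{Coefficients in $\Z_{(2)}$}
Now, let $\La=\Z_{(2)}$. We show that the slices of $QA$ are annihilated by $2$, apart from pieces that can be controlled directly.

Recall the complex $P\cong(\La/2)[-1]$ from Example \ref{muEx}. Let $\phi:X\to X'$ be a map in $\PP(C)$ such that $\Psi\phi$ is a quasi-isomorphism. By Lemma \ref{techLem}(i) in situation (II), the map $s_q(\phi*\phi)$ is then an isomorphism for $q\ge1$. For $\phi=a$, we obtain
\begin{equation}
\label{JEq}
s_q(\Sigma*\Sigma)\cong s_q(\La*\La)\cong P\qquad(q\ge1).
\end{equation}
Moreover, $Q\Sigma=N\wt h(BC)$ by \eqref{thetaEq} and \eqref{NVEq}. This object is split, its slices lie in degrees $[0,2]$, and $s_1Q\Sigma=0$.

\begin{lemma}
\label{tauLem}
For all $m,q\ge1$, the map $\tau:s_qQ(\Sigma[-m])\to s_q(\Sigma[-m]*\Sigma[-m])$ vanishes.
\end{lemma}

\begin{proof}
Fix $q$, and put
$$
Y_m:=s_q\e_\#(\Theta\otimes\Sigma_U^{-m}),\qquad J_m:=s_q\e_\#(\delta_U\otimes\Theta\otimes\Sigma_U^{-m}).
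$$
Up to a shift, the map in question is $\tau:Y_m\to J_m$. By \eqref{JEq}, we have $J_m\cong P[-m]$. Also, $Y_0=s_qQ\Sigma$, and there are triangles
$$
J_m\xrightarrow{\iota}Y_m\to Y_{m-1}.
$$
Thus, $Y_m$ lies in degrees $\le m+1$ for $m\ge1$. So a map $Y_m\to P[-m]$ is the same as a homomorphism $H^{m+1}((Y_m)_C)\to\La/2$. In this top degree, the cohomology of $Y_m$ surjects onto that of $(Y_m)_C$. Hence, it suffices to show that $\tau$ vanishes on the group $H^{m+1}$ of the underlying complex.

For $q=1$, we have $Y_0=0$, so that $Y_{m-1}$ lies in degrees $\le m$ and $\iota$ is surjective on $H^{m+1}$. Moreover, $\tau\iota=1+\theta=0$, because $\theta$ is a unit in $\End(P)=\F_2$.

For $q\ge2$, we pass to underlying motives. This amounts to restricting from $W_2$ to $V$, and from $U$ to $Z$. Over $V$, we have $\Theta=\Sigma\boxtimes\Sigma$. The mod $2$ classes $x$ and $y^{q-1}$ are reduced, so they factor through $a:\La\to\Sigma$. Together with the $m$th power of the map $u$ for $\Sigma_U$, they define a morphism
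$$
(x\boxtimes y^{q-1})\cdot u^m:\ \Theta\otimes\Sigma_U^{-m}\to P[-m]T^q
$$
in $\DD(V)$. It induces a map $\eta:Y_m\to P[-m]$ of underlying complexes. Over $Z$, the map $u$ is invertible mod $2$, and $x\boxtimes y^{q-1}$ gives the class $xy^{q-1}$. This class identifies $s_qh(BZ)$ with $P$. By \eqref{JEq}, the composite $\eta\iota$ is therefore an isomorphism. Since $\eta\iota\tau=2\eta=0$, the underlying map of $\tau$ vanishes.
\end{proof}

\begin{lemma}
\label{twoLem}
Let $X\in\PP(C)$ be admissible and in degrees $\ge0$. Then, $QX\cong(Q\Sigma)^{\oplus r}\oplus Q'$ for some $r\ge0$ and some object $Q'$ whose slices $s_qQ'$, $q\ge1$, are annihilated by $2$.
\end{lemma}

\begin{proof}
By Lemma \ref{techLem}(ii) in situation (I), there is a map $\phi:X\to\bigoplus_i\Sigma[-m_i]$ with all $m_i\ge0$ such that $\Psi\phi$ is a quasi-isomorphism. By \eqref{QEq}, the map $Q\phi$ has components $p_i:QX\to Q(\Sigma[-m_i])$. Let $p:QX\to(Q\Sigma)^{\oplus r}$ consist of those with $m_i=0$.

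First, we show that $p$ has a section. By Lemma \ref{techLem}(i), the cone of $\phi$ is a bounded complex of free $\La[C]$-modules. Since $a\otimes\delta=0$, a sufficiently high power of $a$ vanishes after tensoring with this cone. So for $m_i=0$ and large $j$, the map $a^{j+1}$ from $\Sigma^{-j}$ to the $i$th summand $\Sigma$ lifts along $\phi$ to a map $\psi_i:\Sigma^{-j}\to X$. By Lemma \ref{techLem}(iii), the map $\pi_\#(a^{j+1})$ is a split epimorphism. By \eqref{thetaEq} and \eqref{NVEq}, the map $Q(a^{j+1})=N\pi_\#(a^{j+1})$ thus has a section $\sigma$. The maps $Q(\psi_i)\sigma$ form a section of $p$. Let $Q'$ be the kernel of $p$.

Now, fix $q\ge1$. The map $\phi*\phi$ identifies $s_q(X*X)$ with
$$
\bigoplus_{i,j}s_q\big(\Sigma[-m_i]*\Sigma[-m_j]\big).
$$
Let $e_{ij}$ be the corresponding idempotents. Then, $2e_{ij}=0$ by \eqref{JEq}, and $e_{ji}=\theta e_{ij}\theta$. By \eqref{itEq}, we have $\iota e_{ji}\tau=\iota e_{ij}\tau$, so that the terms with $i\ne j$ cancel in pairs in
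$$
2=\iota\tau=\sum_{i,j}\iota e_{ij}\tau=\sum_i\iota e_{ii}\tau\ \in\End(s_qQX).
$$
By naturality, $e_{ii}\tau$ is $p_i$ followed by the transfer for $\Sigma[-m_i]$. For $m_i\ge1$, it vanishes by Lemma \ref{tauLem}. Hence, multiplication by $2$ on $s_qQX$ factors through $p$, and so it vanishes on $s_qQ'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DProp} for $\La=\Z_{(2)}$]
We start the induction with $R_1=\La$. If $n$ is not a power of $2$, then $R_n$ is a retract of some $R_a*R_b$, which is good by Lemma \ref{prodLem}. Otherwise, $n=2m$ and $R_n$ is a retract of $A:=QR_m\in\TT(C)$.

Write $R_m=\bigoplus_qX_qT^q$. By \eqref{QEq} and Lemmas \ref{prodLem} and \ref{twoLem},
$$
A\cong A'\oplus\bigoplus_qQ_q'T^{2q},
$$
where $A'$ is split and the positive slices of each $Q_q'$ are annihilated by $2$. The canonical maps $Q_q'\to s_0Q_q'$ define a morphism
$$
A\to A'':=A'\oplus\bigoplus_q(s_0Q_q')T^{2q}.
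$$
The object $A''$ is split, the bound on degrees coming from Lemma \ref{sliceLem}(i) for $A$. We write $Y/2$ for the cone of multiplication by $2$ on an object $Y$. If $2$ annihilates $Y$, then $Y\to Y/2$ is a split monomorphism. Therefore, $A\to A''\oplus A/2$ is a split monomorphism on all slices. Its restriction to the summand $R_n$ factors through $A''\oplus R_n/2$. So
$$
R_n\to A''\oplus R_n/2
$$
is a split monomorphism on all slices as well.

The object $R_n/2$ arises from the mod $2$ version of $R_n$ by restriction of scalars. By Section \ref{modSec}, it is isomorphic to $\bigoplus_q(s_qR_n/2)T^q$, and hence split. Now, Lemma \ref{sliceLem}(iii) shows that $R_n$ is split. Its slices are admissible and lie in degrees $\ge0$, because both properties can be checked mod $2$.
\end{proof}

\section{Weyl groups of type $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$}
\label{ESec}

If $\ell$ does not divide $|G|$, then $h(BG)=\La$. For every other prime, the following table lists a subgroup of index prime to $\ell$. The column $\ell=2$ is the one used by Serre in \cite{Se18}.

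\medskip
\begin{center}
\small
\begin{tabular}{c|c|cccc}
type&order&$\ell=2$&$\ell=3$&$\ell=5$&$\ell=7$\\ \hline
$G_2$&$2^2\cdot3$&$S_2\times S_2$&$S_3$&&\\
$F_4$&$2^7\cdot3^2$&$W(B_4)$&$S_3\times S_3$&&\\
$E_6$&$2^7\cdot3^4\cdot5$&$W(D_5)$&$S_3\wr S_3$&$S_5$&\\
$E_7$&$2^{10}\cdot3^4\cdot5\cdot7$&$W(D_6)\times S_2$&$S_3\wr S_3$&$S_5$&$S_7$\\
$E_8$&$2^{14}\cdot3^5\cdot5^2\cdot7$&$W(D_8)$&$(S_3\wr S_3)\times S_3$&$S_5\times S_5$&$S_7$
\end{tabular}
\end{center}
\medskip

Here, $S_3\wr S_3$ is the stabilizer in $W(E_6)$ of a subsystem of type $3A_2$. It enters the last two rows through the subsystems $E_6\subseteq E_7$ and $E_6+A_2\subseteq E_8$. All other entries are Weyl groups of root subsystems. By Proposition \ref{wreathProp}, Corollary \ref{ABCor} and Proposition \ref{DProp}, each entry has a good motive at its prime. By the transfer argument, so do the exceptional Weyl groups. This completes the proof of Theorem \ref{motThm}. \qed

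\end{document}
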